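\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathrm{o}}
\allowdisplaybreaks

\begin{document}
\title[Closed forms for Mordell-Tornheim sums and Herglotz-type integrals]{Tornheim's problem and closed forms for Herglotz-type integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Mordell-Tornheim double sums which are polynomials in values of the Riemann zeta function, and find that the classical list of evaluations is complete. We also solve the problem of closed-form evaluation, at all positive rational $x$, for the generalized sum $\Theta(a,b,c,x)$, for its alternating analogue, and for Herglotz's integral $J(x)$. Apart from $x=1$, the integral has a closed form exactly when $x$ or $1/x$ is a convergent of a unit $n+\sqrt{n^2\pm1}$. For the integrals $J_{r,\chi_1,\chi_2}(k,x)$ attached to primitive characters, we obtain the answer outside a finite set of $x$ depending only on $r$. The evaluations are unconditional. Their non-existence is proved unconditionally for motivic periods, and passes to the numbers themselves through the period conjecture for mixed Tate motives, a proof of which has recently been announced.
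\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

At positive integers $a,b,c$, the Mordell-Tornheim zeta function takes the value
\begin{equation*}
\zeta_{MT}(a,b,c)=\sum_{n=1}^{\infty}\sum_{m=1}^{\infty}\frac{1}{n^{a}m^{b}(n+m)^{c}},
\end{equation*}
and $w=a+b+c$ is called its weight. The subject began with Tornheim's attempt \cite{tornheim} to write these sums as polynomials in values of the Riemann zeta function. This is always possible in odd weight. In even weight, it is known to be possible when
\begin{equation}\label{list}
c=1,\qquad a=b=1,\qquad a=b=c,\qquad \{a,b\}=\{c-1,c-2\},\qquad\text{or}\qquad c=2,\ \{a,b\}=\{1,3\};
\end{equation}
see Tornheim \cite{tornheim}, Mordell \cite{mordell}, and Huard, Williams and Zhang \cite{hwz}. By \emph{Tornheim's problem} we mean the question of whether there are other cases. For a given weight, this is a matter of linear algebra in the double zeta space of Gangl, Kaneko and Zagier \cite{gkz}. We know of no earlier answer covering all weights.

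Dixit, Sathyanarayana and Sharan \cite{dss} inserted a parameter $x>0$ in these sums and thereby connected them with Herglotz-Zagier type functions. For roots of unity $u,v$, put
\begin{equation}\label{theta}
\Theta_{u,v}(a,b,c,x):=\sum_{n=1}^{\infty}\sum_{m=1}^{\infty}\frac{u^mv^n}{n^{a}m^{b}(n+mx)^{c}},
\end{equation}
so that their function $\Theta(a,b,c,x)$ is the case $u=v=1$. The exponents $(a,b,c)=(0,1,k)$ give the Herglotz-type integrals. When $k=1$ we take $v\neq1$ and use Abel summation. The first question at the end of \cite{dss} asks for explicit evaluations of these integrals at special parameters. In this paper we treat both problems for rational $x$.

By a \emph{closed form} we mean a polynomial, with algebraic coefficients, in $\pi$, logarithms of algebraic numbers, and values of Dirichlet $L$-functions at positive integers. For rational $x$, the series \eqref{theta} is a period of a mixed Tate motive and has a natural motivic lift, described in Section \ref{obstruction}. We call it \emph{reducible} if this lift is a polynomial in the motivic versions of the constants just listed, and \emph{irreducible} otherwise.

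A reducible number has a closed form. An irreducible number cannot be put in closed form by any motivic identities, for instance by partial fractions and the double shuffle and distribution relations. To conclude that it has no closed form at all, one needs Grothendieck's period conjecture in the following case:
\begin{quote}
(P)\quad The period map is injective on the $\overline{\Q}$-algebra of motivic periods of mixed Tate motives over number fields.
\end{quote}
A proof of (P) has been announced by Goel \cite{goel}; see also \cite{openai}. We have not checked it, and no proof below uses it. Under (P), every irreducible number below is transcendental over the field generated by all closed forms.

Our first result, proved in Section \ref{MT}, settles Tornheim's problem for every rational $x$.

\begin{theorem}\label{main}
Let $a,b,c\in\N$ and $x\in\Q_{>0}$. Then $\Theta(a,b,c,x)$ is reducible if and only if either $a+b+c$ is odd, or $x=1$ and one of the conditions \eqref{list} holds.
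\end{theorem}

The alternating sums were proposed by Subbarao and Sitaramachandrarao \cite{subbarao} and evaluated in odd weight by Tsumura \cite{tsumura}. For them the list is shorter.

\begin{theorem}\label{alternating}
Let $a,b,c\in\N$ and $x\in\Q_{>0}$. Then $\Theta_{-1,-1}(a,b,c,x)$ is reducible if and only if either $a+b+c$ is odd, or $x=c=1$.
\end{theorem}

We turn to the integrals
\begin{equation*}
J(x):=\int_0^1\frac{\log(1+t^x)}{1+t}\,dt,\qquad
J(k,x):=-\frac{1}{(k-1)!}\int_0^1\frac{\log^{k-1}(1/t)\log(1+t^x)}{1+t}\,dt .
\end{equation*}
Here $J(k,x)=-\Theta_{-1,-1}(0,1,k,x)$ and $J(x)=-J(1,x)$. Herglotz \cite{herglotz} evaluated $J(x)$ at some quadratic units. At rational points, Choie and Kumar \cite{choie-kumar} evaluated $J(2n)$ in logarithms, and Radchenko and Zagier \cite{raza} found identities such as
\begin{equation}\label{J25}
J\left(\frac25\right)=\frac{11\pi^2}{240}+\frac34\log^2(2)-2\log^2\bigg(\frac{1+\sqrt5}{2}\bigg).
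\end{equation}
\emph{Which rational numbers admit such an identity?} For an integer $t\geq2$ and $\epsilon=\pm1$, let
\begin{equation}\label{lucas}
U_0=0,\qquad U_1=1,\qquad U_{j+1}=tU_j-\epsilon U_{j-1}.
\end{equation}
Let $\mathcal{C}_t$ be the set of the numbers $(U_{j+1}/U_j)^{\pm1}$, $j\geq1$, for both choices of $\epsilon$. These are the convergents of the continued fractions $t-\epsilon/(t-\epsilon/(t-\cdots))$ and their reciprocals. The next result is proved in Section \ref{J}.

\begin{theorem}\label{Jthm}
Let $k\in\N$, and let $x=p/q>0$ be in lowest terms.
\begin{enumerate}
\item[(i)] If $k$ is even, $J(k,x)$ is reducible.
\item[(ii)] If $k\geq3$ is odd, $J(k,x)$ is reducible if and only if $x$ is an even integer.
\item[(iii)] $J(x)$ is reducible if and only if $x=1$ or $x\in\mathcal{C}_{2n}$ for some $n\in\N$. In the latter case,
\begin{equation}\label{Jformula}
J\left(\frac pq\right)-\frac{\log^2(2)+\Lambda(q)-\Lambda(p)}{2}\in\Q\pi^2,\qquad\text{where}\quad
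\Lambda(N):=\sum_{\xi^N=-1}\log|1-\xi|\,\log|1-\xi^{p-q}|.
\end{equation}
\end{enumerate}
\end{theorem}

The irrational limit points of the set in (iii) are the units $n+\sqrt{n^2\pm1}$ and their reciprocals. These are the points at which Radchenko and Zagier \cite[Theorem 5]{raza} express $J(x)$ through the Kronecker limit formula. They also attached to the rational values of the Herglotz function an element of the exterior square of the cyclotomic numbers. The sufficiency in (iii) is a variant of that idea.

Finally, for primitive characters $\chi_1,\chi_2$ modulo $r\geq3$, the integral introduced in \cite{dss} equals
\begin{equation}\label{Jr}
J_{r,\chi_1,\chi_2}(k,x)=-G(1,\chi_1)G(1,\chi_2)\sum_{n=1}^{\infty}\sum_{m=1}^{\infty}\frac{\bar\chi_1(m)\bar\chi_2(n)}{m(n+mx)^k},
\end{equation}
where $G(1,\chi)$ is the Gauss sum. With $x=p/q$ in lowest terms, call the triple $(\chi_1,\chi_2,x)$ \emph{reflexive with sign} $\eta=\pm1$ if $p^*:=(\eta-q^2)/p$ is an integer and
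\begin{equation}\label{reflexive}
\chi_1(p^*n-qm)\,\chi_2(pm+qn)=\chi_1(m)\chi_2(n)\qquad(m,n\in\Z).
\end{equation}
The following two results are proved in Section \ref{characters}.

\begin{theorem}\label{charthm}
Let $\chi_1,\chi_2$ be primitive characters modulo $r\geq3$, let $k\in\N$, and let $x=p/q>0$ be in lowest terms. If $\chi_1\chi_2(-1)=(-1)^k$, then $J_{r,\chi_1,\chi_2}(k,x)$ is reducible. If $\chi_1\chi_2(-1)=(-1)^{k-1}$, it is reducible in each of the following cases:
\begin{enumerate}
\item[(i)] $x\in\N$, and $(\chi_1,\chi_2,x)$ is reflexive with sign $1$;
\item[(ii)] $k=1$, $1/x\in\N$, and $(\chi_2,\chi_1,1/x)$ is reflexive with sign $1$;
\item[(iii)] $k=1$, both of these triples are reflexive, and either $\chi_1$ is odd or $\chi_1=\chi_2$.
\end{enumerate}
There is an effective constant $C(r)$ such that there are no other reducible cases with $\max(p,q)>C(r)$.
\end{theorem}

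\begin{corollary}\label{coprime6}
Suppose in addition that $\gcd(r,6)=1$, $\chi_1\chi_2(-1)=(-1)^{k-1}$ and $\max(p,q)>C(r)$. Then $J_{r,\chi_1,\chi_2}(k,x)$ is reducible if and only if $\chi_1$ is even and one of the following holds:
\begin{enumerate}
\item[(i)] $x\in r\N$;
\item[(ii)] $k=1$ and $1/x\in r\N$;
\item[(iii)] $k=1$, $\chi_1=\chi_2$ and $x\in\mathcal{C}_{rn}$ for some $n\in\N$.
\end{enumerate}
\end{corollary}

We do not settle the problem for quadratic irrational $x$, where it leads to Stark's conjecture in rank two. This is discussed in Section \ref{concluding}.

\section{The obstruction to a closed form}\label{obstruction}

\subsection{Motivic periods}

Let $\mathcal{H}$ be the graded algebra of effective motivic periods of mixed Tate motives over number fields in $\mathbb{C}$. It is an integral domain, also after extending scalars from $\Q$ to $\overline{\Q}$, which we do when convenient. Let $\varpi\in\mathcal{H}$ be the motivic $2\pi i$. The quotient $\mathcal{A}=\mathcal{H}/\varpi\mathcal{H}$ is a graded Hopf algebra, and there is a coaction $\Delta:\mathcal{H}\to\mathcal{H}\otimes\mathcal{A}$. We write $\bar y$ for the image of $y$ in $\mathcal{A}$, and
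\[
\Delta'y:=\Delta y-y\otimes1-1\otimes\bar y .
\]
For a root of unity $\xi$, let $[\xi]_i\in\mathcal{A}$ be the image of the motivic polylogarithm $\Li_i^{\m}(\xi)$, where $\Li_1^{\m}(1)=0$. Let $V_i$ be the span of the $[\xi]_i$, and let $V=\bigoplus_iV_i$. The motivic closed forms are the polynomials in $\varpi$, the motivic logarithms and the $\Li_i^{\m}(\xi)$. We use the following standard facts; see \cite{brown,deligne-goncharov,glanois,goncharov}.

\begin{enumerate}
\item[(M1)] $\Delta y=y\otimes1$ if and only if $y$ is a polynomial in $\varpi$. The map $\Delta'$ annihilates the motivic logarithms and the $\Li_i^{\m}(\xi)$.
\item[(M2)] The weight one part of $\mathcal{A}$ is $\overline{\Q}^\times\otimes\Q$, and for $\xi\neq1$ the element $-[\xi]_1$ corresponds to $1-\xi$. Moreover,
\begin{equation}\label{relations}
[\xi^{-1}]_i=(-1)^{i-1}[\xi]_i,\qquad \sum_{\alpha^N=\xi}[\alpha]_i=N^{1-i}[\xi]_i,
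\end{equation}
except that the sum is $-\log N$ when $i=1$ and $\xi=1$.
\item[(M3)] (Beilinson.) For $s$ prime to $R$, there is a linear form $\rho_s$ on the span of the $[\xi]_i$ with $\xi^R=1$ such that $\rho_s[\xi]_i=\Li_i(\xi^s)+(-1)^{i-1}\Li_i(\xi^{-s})$ for $(i,\xi)\neq(1,1)$.
\item[(M4)] (Borel, Beilinson.) A primitive element of $\mathcal{A}$ of weight $i\geq2$ which is defined over a cyclotomic field lies in $V_i$.
\end{enumerate}
In particular, $[1]_i\neq0$ exactly when $i\geq3$ is odd.

For roots of unity $\alpha,\beta$ with $(b,\beta)\neq(1,1)$, put
\[
Z_{a,b}(\alpha,\beta):=\sum_{M,N\geq1}\frac{\alpha^M\beta^N}{M^a(M+N)^b}=I(0;\alpha^{-1},0^{a-1},\beta^{-1},0^{b-1};1).
\]
Here $I$ is the iterated integral and $0^j$ is a string of $j$ zeros. The motivic iterated integral gives a lift $Z^{\m}_{a,b}$. The next lemma is the depth two case of Goncharov's coproduct formula \cite{goncharov}, in the form given by Brown; see \cite{glanois}.

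\begin{lemma}\label{coaction}
We have
\begin{align*}
\Delta'Z_{a,b}^{\m}(\alpha,\beta)&=\Li_b^{\m}(\beta)\otimes[\alpha/\beta]_a\\
&\quad+\sum_{\substack{i+j=a+b\\ i,j\geq1}}\Li_i^{\m}(\alpha)\otimes\left\{(-1)^{a-i}\binom{j-1}{b-1}[\beta]_j+(-1)^a\binom{j-1}{a-1}[\beta/\alpha]_j\right\}.
\end{align*}
\end{lemma}
\begin{proof}
The formula expresses $\Delta I^{\m}$ as a sum over subsequences of the word. The left factor is the integral of the retained letters. The right factor is the product of the integrals of the omitted blocks, each taken between its two neighbours.

A non-empty block of zeros gives $0$ in $\mathcal{A}$, as does a non-empty block whose neighbours are both $0$. Also $I^{\m}(0;0^j;1)=0$ for $j\geq1$. So a term of $\Delta'$ omits a single block, which contains exactly one non-zero letter. If this letter is $\alpha^{-1}$, the block lies between $0$ and $\beta^{-1}$ and gives the first term.

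If the letter is $\beta^{-1}$, we use reversal of paths and the identity
\[
I(0;0^h,\xi,0^{j-h-1};\xi')=(-1)^{h+1}\binom{j-1}{h}[\xi'/\xi]_j\qquad\text{in }\mathcal{A}.
\]
Blocks between $0$ and $1$ give the first term in braces for $i\geq2$, and blocks between $\alpha^{-1}$ and $0$ give the second. The block between $\alpha^{-1}$ and $1$ gives both terms for $i=1$, by composing paths at $0$.
\end{proof}

For a linear combination $S$ of the $Z^{\m}_{a,b}(\alpha,\beta)$, the image of $\Delta'S$ in $\mathcal{A}\otimes\mathcal{A}$ therefore lies in $V\otimes V$. Its image in $\bigwedge^2V$ is the \emph{cobracket} $\delta S$. The following criterion is of a well-known kind.

\begin{proposition}\label{criterion}
Let $S$ be such a combination, of weight $w$.
\begin{enumerate}
\item[(i)] Suppose $\delta S=0$, and write the image of $\Delta'S$ in $V\otimes V$ as $\sum\gamma\,[\xi]_i\otimes[\xi']_j$. Then $S-\frac12\sum\gamma\Li^{\m}_i(\xi)\Li^{\m}_j(\xi')$ is a linear combination of $\varpi^w$ and of elements $\varpi^{w-i}\Li_i^{\m}(\xi)$. The coefficients can be taken rational if those of $S$ and the $\gamma$ are rational.
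\item[(ii)] If $\delta S\neq0$, then $S$ is transcendental over the field generated by the motivic closed forms.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $S'$ be the difference. The tensor $\sum\gamma[\xi]_i\otimes[\xi']_j$ is symmetric, so $\Delta'S'$ maps to $0$ in $V\otimes V$. By (M1), a combination of the $\Li_j^{\m}(\xi)$ which vanishes in $\mathcal{A}$ is a multiple of $\varpi^j$. Hence $\Delta'S'=\sum_{0<i<w}\varpi^{w-i}\otimes\bar y_i$, where $y_i$ is a combination of the $\Li^{\m}_i(\xi)$. Now $S''=S'-\sum\varpi^{w-i}y_i$ satisfies $\Delta'S''=0$. By (M4) and (M1), it is a combination of $\varpi^w$ and the $\Li^{\m}_w(\xi)$.

(ii) A linear form $\lambda$ on $\mathcal{A}$ which vanishes on $1$ and on $\mathcal{A}_{>0}^2$ defines a derivation $\partial_\lambda=(1\otimes\lambda)\Delta$ of $\mathcal{H}$. The primitive elements of a commutative graded Hopf algebra in characteristic zero inject into $\mathcal{A}_{>0}/\mathcal{A}_{>0}^2$. So there are homogeneous forms $\lambda,\mu$ of this kind, of total weight $w$, for which $[\partial_\lambda,\partial_\mu]S=(\lambda\wedge\mu)(\delta S)\neq0$. By (M1), the derivation $[\partial_\lambda,\partial_\mu]$ annihilates every closed form, and hence every element algebraic over the field they generate.
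\end{proof}

\subsection{The cobracket of $\Theta_{u,v}(a,b,c,x)$}

From now on $x=p/q$ is in lowest terms. Unless stated otherwise, $\alpha$ and $\beta$ run over the solutions of $\alpha^p=u$ and $\beta^q=v$. Orthogonality gives
\begin{equation}\label{colored}
\Theta_{u,v}(a,b,c,x)=p^{b-1}q^{a+c-1}\sum_{\alpha,\beta}\ \sum_{M,N\geq1}\frac{\alpha^M\beta^N}{M^bN^a(M+N)^c}.
\end{equation}
For $a,b,c\geq1$, we have $M^{-b}N^{-a}(M+N)^{-c}=\iint_{s,t>0}e^{-sM-tN}K(s,t)\,ds\,dt$, where
\[
K(s,t)=\int_0^{\min(s,t)}\frac{(s-y)^{b-1}(t-y)^{a-1}y^{c-1}}{(a-1)!\,(b-1)!\,(c-1)!}\,dy .
\]
On each of the regions $s>t$ and $s<t$, the function $K$ is a homogeneous polynomial of degree $w-2$. Over the first region, the polynomial
\[
P_{i,j}(s,t):=\frac{(s-t)^{i-1}t^{j-1}}{(i-1)!\,(j-1)!}
\]
integrates to $M^{-i}(M+N)^{-j}$, and the second region is symmetric. Thus the inner sum in \eqref{colored} is a combination of the $Z_{i,j}(\alpha,\beta)$ and $Z_{i,j}(\beta,\alpha)$ with $j\geq2$. This is the usual partial fraction expansion, and it defines the motivic lift. For $(a,b,c)=(0,1,k)$, the inner sum is $Z_{1,k}(\alpha,\beta)$ itself. By Proposition \ref{criterion}, \emph{each of our numbers is reducible if and only if its cobracket vanishes}.

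For a homogeneous polynomial $P$ of degree $w-2$, define
\begin{align*}
\langle P\mid\xi,\xi'\rangle&:=\sum_{i+j=w}\big(\partial_s^{i-1}\partial_t^{j-1}P\big)\,[\xi]_i\wedge[\xi']_j,\\
D_{\alpha,\beta}(P)&:=\langle P(s,t)\mid\alpha,\beta\rangle-\langle P(s+t,t)\mid\alpha/\beta,\beta\rangle-\langle P(s,s+t)\mid\alpha,\beta/\alpha\rangle .
\end{align*}
Directly from the definition and from \eqref{relations},
\begin{equation}\label{symmetries}
D_{\beta,\alpha}(P(t,s))=-D_{\alpha,\beta}(P(s,t)),\qquad D_{1/\alpha,1/\beta}(P)=(-1)^wD_{\alpha,\beta}(P).
\end{equation}

\begin{lemma}\label{cobracket}
We have $\delta\Theta_{u,v}(a,b,c,x)=p^{b-1}q^{a+c-1}\sum_{\alpha,\beta}D_{\alpha,\beta}(P)$, where
\[
P(s,t)=\int_s^t\frac{(s-y)^{b-1}(t-y)^{a-1}y^{c-1}}{(a-1)!\,(b-1)!\,(c-1)!}\,dy\qquad\text{if }a,b,c\geq1,
\]
and $P(s,t)=t^{k-1}/(k-1)!$ if $(a,b,c)=(0,1,k)$.
\end{lemma}
\begin{proof}
Lemma \ref{coaction} says that $\delta Z^{\m}_{i,j}(\alpha,\beta)=D_{\alpha,\beta}(P_{i,j})$, which covers the second case. In the first case, let $P_1$ and $P_2$ be the polynomials which equal $K$ on $s>t$ and on $s<t$. By \eqref{symmetries}, the two regions contribute $D_{\alpha,\beta}(P_1)$ and $-D_{\alpha,\beta}(P_2)$, and $P_1-P_2=P$.
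\end{proof}

The second identity in \eqref{symmetries} shows that
\begin{equation}\label{parity}
\delta\Theta_{1/u,1/v}=(-1)^w\,\delta\Theta_{u,v}.
\end{equation}
This proves the odd weight cases of Theorems \ref{main} and \ref{alternating}, part (i) of Theorem \ref{Jthm}, and the first assertion of Theorem \ref{charthm}. All of these are instances of the known parity theorem; see \cite{panzer}.

\subsection{Linear forms on $V$}

For a prime $\ell$, extend $\ord_\ell$ to $\overline{\Q}$. By (M2), there is a linear form $\oo_\ell$ on $V_1$ with $\oo_\ell[\xi]_1=\ord_\ell(1-\xi)$ for $\xi\neq1$. Its value is $1/\varphi(\ell^e)$ if $\xi$ has order $\ell^e>1$, and is $0$ otherwise.

For odd $k\geq3$, let $\tau$ be the average over $s$ of the forms $\rho_s/(2\zeta(k))$ on $V_k$. We write $\tau(\xi)$ for $\tau[\xi]_k$. It depends only on the order of $\xi$, and $\tau(\xi)<1=\tau(1)$ for $\xi\neq1$. Put $\tau_0:=\tau(-1)=2^{1-k}-1$. By \eqref{relations}, $\tau(\xi)=2^{-ek}\tau_0$ if $\xi$ has order $2^{e+1}$.

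Let $w=k+1$, and let $\kappa_1,\kappa_2,\kappa_3$ be the values of $(k-1)!\,P$ at $(0,1),(1,0),(1,1)$. The part of $D_{\alpha,\beta}(P)$ in $V_1\wedge V_k$ is
\[
\kappa_1[\alpha]_1\wedge([\beta]_k-[\beta/\alpha]_k)-\kappa_2[\beta]_1\wedge([\alpha]_k-[\alpha/\beta]_k)+\kappa_3[\alpha/\beta]_1\wedge([\alpha]_k-[\beta]_k).
\]
Sum over $\alpha,\beta$ and apply $\oo_\ell\wedge\tau$. We find that a reducible $\Theta_{u,v}$ of even weight $k+1\geq4$ satisfies
\begin{equation}\label{test}
\kappa_1E_1-\kappa_2E_2+\kappa_3E_3=0,
\end{equation}
where
\begin{gather*}
E_1=q^{1-k}\sum_\alpha\oo_\ell[\alpha]_1\big(\tau(v)-\tau(v\alpha^{-q})\big),\qquad
E_2=p^{1-k}\sum_\beta\oo_\ell[\beta]_1\big(\tau(u)-\tau(u\beta^{-p})\big),\\
E_3=\sum_{\alpha,\beta}\oo_\ell[\alpha/\beta]_1\big(\tau(\alpha)-\tau(\beta)\big).
\end{gather*}
For $(a,b,c)=(0,1,k)$ we have $(\kappa_1,\kappa_2,\kappa_3)=(1,0,1)$. For $a,b,c\geq1$, the beta integral gives
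\begin{equation}\label{kappas}
\kappa_1=(-1)^{b-1}\binom{b+c-2}{c-1},\qquad\kappa_2=(-1)^a\binom{a+c-2}{c-1},\qquad\kappa_3=0.
\end{equation}
When $u=v=-1$ and $\ell=2$, only the $\alpha$ and $\beta$ of $2$-power order contribute to these sums. Their values are as follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|}
\hline
&E_1&E_2&E_3\\ \hline
pq\text{ odd}&q^{1-k}(\tau_0-1)&p^{1-k}(\tau_0-1)&0\\ \hline
2^e\,\|\,p,\ e\geq1&q^{1-k}\tau_0(1-2^{-ek})&0&-\tau_0(1-2^{-ek})\\ \hline
2^e\,\|\,q,\ e\geq1&0&p^{1-k}\tau_0(1-2^{-ek})&\tau_0(1-2^{-ek})\\ \hline
\end{array}
\end{equation}

Lastly, for a character $\psi$ modulo $R$, let $\rho_\psi$ be the average of $\bar\psi(s)\rho_s$ over $s\in(\Z/R\Z)^\times$. Then $\rho_\psi[\xi^s]_i=\psi(s)\rho_\psi[\xi]_i$. Hence $\rho_\psi[\xi]_i=0$ unless the conductor of $\psi$ divides the order of $\xi$.

\section{Special values of the generalized Mordell-Tornheim zeta function}\label{MT}

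In this section $a,b,c\geq1$, the weight $w=k+1$ is even, and $P$ is as in Lemma \ref{cobracket}.

\subsection{Tornheim's problem: the case $x=1$}

Put $A=b-1$, $B=a-1$, $C=c-1$, so that $A+B+C$ is odd. Define
\[
W(y_1,y_2,y_3):=\int_{y_1}^{y_2}(y-y_1)^A(y-y_2)^B(y-y_3)^C\,dy,\qquad
W^-:=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,W(y_{\sigma(1)},y_{\sigma(2)},y_{\sigma(3)}).
\]
The polynomial $W$ is invariant under translation and is homogeneous of even degree. Also, $P(s,t)$ is a non-zero multiple of $W(s,t,0)$.

\begin{lemma}\label{alt}
The sum $\zeta_{MT}(a,b,c)$ is reducible if and only if $W^-=0$.
\end{lemma}
\begin{proof}
Rescale so that $P(s,t)=W(s,t,0)$. Since $[1]_j=0$ for even $j$, we have $D_{1,1}(P)=\langle Q\mid1,1\rangle$, where
\[
Q(s,t)=P(s,-t)-P(s+t,t)-P(s,s+t).
\]
Writing out the six terms of $H(s,t):=W^-(s,-t,0)$ gives $H(s,t)=Q(s,t)-Q(t,s)$. So the cobracket vanishes if and only if $H$ contains no monomial $s^{i-1}t^{j-1}$ with $i,j\geq3$ odd. As $W^-$ is alternating, $st$ divides $H$. The condition therefore says that $H$ is odd in $s$. If it holds, then
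\[
H(s,t)=-W^-(0,-t,s)=-H(-s,s+t)=H(s,s+t).
\]
So $H$ does not depend on $t$. Being divisible by $t$, it is zero, and then $W^-=0$ by translation invariance. The converse is clear.
\end{proof}

\begin{proposition}\label{xone}
The sum $\zeta_{MT}(a,b,c)$ of even weight is reducible if and only if one of the conditions \eqref{list} holds.
\end{proposition}
\begin{proof}
We first check sufficiency. If $c=1$, then $W$ is a multiple of $(y_1-y_2)^{w-2}$. If $a=b=1$, it is a multiple of $(y_2-y_3)^{w-2}-(y_1-y_3)^{w-2}$. Each of these powers is fixed by a transposition, so $W^-=0$. If $a=b=c$, the integrand is symmetric, so the three cyclic permutations of $W$ add up to $0$. The identity $1=m/(m+n)+n/(m+n)$ gives
\[
\zeta_{MT}(c-1,c-1,c-1)=2\zeta_{MT}(c-1,c-2,c),
\]
also for the lifts, which settles the fourth case. In weight $6$, the cobracket is a multiple of $[1]_3\wedge[1]_3=0$.

Conversely, let $W^-=0$. We may assume $C\geq1$ and $A+B\geq1$. We have $W^-(z,-z,1)=F(z)-F(-z)$, where
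\[
F(z)=W(z,-z,1)+W(-z,1,z)+W(1,z,-z).
\]
Hence $F'(0)=0$. The first term of $F$ is $O(z^{A+B+1})$ and does not contribute to $F'(0)$. In the other two, the integrand at $z=0$ vanishes at the moving endpoint $y=0$. Therefore
\begin{align}
F'(0)&=(A-C)\int_0^1y^{A+C-1}(y-1)^B\,dy+(B-C)\int_0^1y^{B+C-1}(y-1)^A\,dy\nonumber\\
&=-\frac{A!\,B!}{(A+B+C)!}\left\{(-1)^Bh(A)+(-1)^Ah(B)\right\},\qquad\text{where}\quad h(n):=(C-n)\frac{(n+C-1)!}{n!}.\label{derivative}
\end{align}
The function $h$ is positive for $0\leq n<C$, zero at $C$, and negative for $n>C$. Moreover,
\[
h(n+1)-h(n)=C(C-n-2)\frac{(n+C-1)!}{(n+1)!}.
\]
So $h$ increases strictly up to $C-2$, takes equal values at $C-2$ and $C-1$, and decreases strictly from $C-1$ on.

If $C$ is even, then $A+B$ is odd, and \eqref{derivative} gives $h(A)=h(B)$ with $A\neq B$. This forces $\{A,B\}=\{C-1,C-2\}$.

If $C$ is odd, we get $h(A)=-h(B)$. Then either $A=B=C$ or, say, $A>C>B$. In the latter case,
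\[
-h(A)\geq-h(C+1)=\frac{2(2C-1)}{C+1}\,h(C-1)\geq h(C-1)\geq h(B).
\]
Equality throughout forces $C=1$, $A=2$ and $B=0$. This is the last case of \eqref{list}.
\end{proof}

\subsection{Other rational $x$, and the alternating series}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
By \eqref{parity} and Proposition \ref{xone}, it remains to prove irreducibility for even weight and $x\neq1$. Take $u=v=1$. If a prime $\ell$ divides $p$, then $E_1>0$ and $E_2=0$. If $\ell$ divides $q$, then $E_1=0$ and $E_2>0$. By \eqref{kappas}, the equation \eqref{test} fails in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{alternating}}]
Let the weight be even. If $x=c=1$, then $\alpha=\beta=-1$ and $P$ is symmetric, so $D_{\alpha,\beta}(P)=0$ by \eqref{symmetries}.

Conversely, suppose the sum is reducible. By \eqref{test}, \eqref{kappas} and \eqref{table}, $pq$ is odd and $\kappa_1p^{k-1}=\kappa_2q^{k-1}$. Since $0<|\kappa_1|,|\kappa_2|<2^{k-1}$ and $\gcd(p,q)=1$, it follows that $p=q=1$ and $\kappa_1=\kappa_2$. The signs in \eqref{kappas} show that $a\neq b$. The two binomial coefficients are then equal only if $c=1$.
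\end{proof}

\section{The integral $J(k,x)$ at rational points}\label{J}

For the Herglotz-type integrals, Lemma \ref{cobracket} reads
\begin{equation}\label{deltaH}
\delta\Theta_{u,v}(0,1,k,x)=q^{k-1}\sum_{\alpha,\beta}\bigg\{\big([\alpha]_1-[\alpha/\beta]_1\big)\wedge[\beta]_k-\sum_{i+j=k+1}[\alpha]_i\wedge[\beta/\alpha]_j\bigg\}.
\end{equation}
The continued fractions enter through a classical descent.

\begin{lemma}\label{vieta}
Let $t\geq2$ and $\epsilon=\pm1$. If $p,q\in\N$ satisfy $q^2+\epsilon p^2-1=\pm tpq$, then $\{p,q\}=\{U_j,U_{j+1}\}$ for some $j\geq1$. Conversely, let $p,q$ be consecutive positive terms of \eqref{lucas}, with $p$ of even index. Then they satisfy this equation, and $t\mid p$.
\end{lemma}
\begin{proof}
The converse follows from $U_{j+1}^2-tU_{j+1}U_j+\epsilon U_j^2=\epsilon^j$ and $t\mid U_{2j}$.

For the direct statement, let $X>Y$ be the numbers $p,q$ in decreasing order. Then $X^2-tXY+\epsilon Y^2\in\{1,\epsilon\}$. Put $X'=\epsilon(tY-X)$. Then $XX'=Y^2-1$, or else $\epsilon=-1$ and $XX'=Y^2+1$. Hence $0\leq X'<Y$, since the only other possibility, $(X,Y,X')=(2,1,1)$, would need $t=1$. The pair $(Y,X')$ satisfies the same condition as $(X,Y)$. Repeating this step, we reach $(1,0)$.
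\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{Jthm}}]
Part (i) was proved after \eqref{parity}. Take $u=v=-1$.

(ii) By \eqref{test}, reducibility requires $E_1+E_3=0$. By \eqref{table}, this happens only if $p$ is even and $q=1$. In that case $\beta=-1$, and the maps $\alpha\mapsto-\alpha$ and $\alpha\mapsto-1/\alpha$ permute the roots of $\alpha^p=-1$. The first map shows that the first term of \eqref{deltaH} sums to zero. The second map, combined with the exchange of $i$ and $j$, shows that the remaining sum equals its negative.

(iii) We drop the subscript $1$. By \eqref{deltaH},
\begin{equation}\label{deltaJ}
\delta J(x)=\sum_{\alpha,\beta}\big\{[\alpha]\wedge[\beta]+[\alpha/\beta]\wedge([\alpha]-[\beta])\big\}.
\end{equation}
Suppose first that $pq$ is odd. Then $\alpha,\beta$ have even order and $\alpha/\beta$ has odd order. For an odd prime $\ell$, the form $\oo_\ell\wedge\oo_2$ sends \eqref{deltaJ} to
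\[
\sum_\beta\oo_\ell[-1/\beta]-\sum_\alpha\oo_\ell[-\alpha]=\ord_\ell(q/p).
\]
So $J(x)$ is irreducible unless $x=1$, where \eqref{deltaJ} is zero.

Now let $pq$ be even. The expression \eqref{deltaJ} changes sign when $x$ is replaced by $1/x$, so we may assume that $p$ is even. Then $d:=p-q$ is prime to $R:=2pq$, and we have $-\alpha^{-q}=\alpha^d$ and $-\beta^{-p}=\beta^{-d}$. By \eqref{relations},
\begin{equation}\label{EqEp}
\delta J(x)=\mathcal{E}(q)-\mathcal{E}(p),\qquad\text{where}\quad\mathcal{E}(N):=\sum_{\xi^N=-1}[\xi]\wedge[\xi^d].
\end{equation}
We claim that \eqref{EqEp} vanishes if and only if
\begin{equation}\label{dsquare}
d^2\equiv\pm1\pmod{2N}\qquad\text{for each }N\in\{p,q\}.
\end{equation}
If \eqref{dsquare} holds, replacing $\xi$ by $\xi^d$ gives $\mathcal{E}(N)=-\mathcal{E}(N)$.

Conversely, suppose \eqref{EqEp} vanishes. Fix $N\in\{p,q\}$. Let $\psi$ be a non-principal even character modulo $2N$, induced by the primitive character $\psi^*$ of conductor $f$. Since $\gcd(2p,2q)=2$, the form $\rho_\psi\wedge\rho_{\bar\psi}$ annihilates the other sum in \eqref{EqEp}. The forms $\rho_s$ are real in weight one, so we obtain
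\begin{equation}\label{positive}
\big(\bar\psi(d)-\psi(d)\big)\sum_{\xi^N=-1}\big|\rho_\psi[\xi]\big|^2=0 .
\end{equation}
If $\xi$ has order $f$, then $\rho_\psi[\xi]$ is a Gauss sum times $2L(1,\psi^*)/\varphi(f)$, which is non-zero. Now use $[\xi]+[-\xi]=[\xi^2]$. If $f$ is odd and $\xi$ has order $f$, it gives $\rho_\psi[-\xi]=(\psi^*(2)-1)\rho_\psi[\xi]$. If $\xi$ has order $4h$ with $f\mid2h$, then $-\xi=\xi^{1+2h}$, and it gives $2\rho_\psi[\xi]=\rho_\psi[\xi^2]$. Thus, if $\psi^*(2)\neq1$, then $\rho_\psi[\xi]\neq0$ whenever the order of $\xi$ is $f$ times a power of $2$. Some such $\xi$ occurs in \eqref{positive}.

It follows that the group of even characters modulo $2N$ is the union of the two subgroups $\{\psi:\psi(d^2)=1\}$ and $\{\psi:\psi^*(2)=1\}$. One of them is therefore the whole group. If it is the first, \eqref{dsquare} holds.

If it is the second, then $N\leq3$. Indeed, for odd $N$ we get $2\equiv\pm1\pmod N$, while for even $N>2$ there is an even character modulo $2N$ of even conductor. For $N\leq3$, \eqref{dsquare} is automatic. This proves the claim.

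Since $4\mid2p$ and $2p\mid p^2$, the condition \eqref{dsquare} says that $q^2\equiv1\pmod{2p}$ and $p^2\equiv\epsilon\pmod q$ for some $\epsilon=\pm1$. Equivalently, $2pq$ divides the non-zero integer $q^2+\epsilon p^2-1$. By Lemma \ref{vieta}, this means that $x\in\mathcal{C}_{2n}$ for some $n$.

Finally, by Lemma \ref{coaction}, the image of $\Delta'J^{\m}(x)$ in $V\otimes V$ is
\[
[-1]\otimes[-1]+\sum_\beta[\beta]\otimes[\beta^d]-\sum_\alpha[\alpha]\otimes[\alpha^d].
\]
Apply Proposition \ref{criterion}(i) and take the real part of the period. Since $\Li_1(\xi)+\log|1-\xi|\in\Q\pi i$ and $\operatorname{Re}\Li_2(\xi)\in\Q\pi^2$, we arrive at \eqref{Jformula}.
\end{proof}

\begin{example}
For $t=2$ and $\epsilon=-1$, the sequence \eqref{lucas} is $0,1,2,5,12,29,\dots$. For $x=2/5$ we find $\Lambda(2)=\frac12\log^2(2)$ and $\Lambda(5)=\log^2(2)-4\log^2\big(\frac{1+\sqrt5}{2}\big)$, in agreement with \eqref{J25}. The values $J(5/12)$ and $J(12/29)$ are reducible as well, whereas $J(3)$ and $J(2/7)$ are not.
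\end{example}

\section{The integrals $J_{r,\chi_1,\chi_2}(k,x)$ at rational points}\label{characters}

The conditions in Theorem \ref{charthm} are unchanged when both characters are conjugated. By \eqref{Jr}, we may therefore work with
\[
S:=\sum_{m,n\geq1}\frac{f(m,n)}{m(n+mx)^k},\qquad f(m,n):=\chi_1(m)\chi_2(n).
\]
Put $\omega=\chi_1\chi_2$. In view of \eqref{parity}, we assume that $\omega(-1)=(-1)^{k-1}$.

\subsection{The cobracket and its Euler product}

For a periodic function $\phi(m,n)=\sum\gamma(\xi,\xi')\xi^m\xi'^n$, let $\{\phi\}_{i,j}:=\sum\gamma(\xi,\xi')[\xi]_i\otimes[\xi']_j$. Define
\[
g(l,n):=f\left(\frac{l-qn}{p},n\right),\qquad g'(m,l):=f\left(m,\frac{l-pm}{q}\right),
\]
where $f$ is taken to be $0$ off $\Z^2$. These functions have periods $rp$ and $rq$ respectively. Note that $g'$ is the function $g$ of the triple $(\chi_2,\chi_1,1/x)$, with its variables exchanged.

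Since the characters are primitive, $f$ is a combination of functions $u^mv^n$ with $u,v$ of exact order $r$. By \eqref{relations}, the right-hand side of \eqref{deltaH} equals
\[
[u]_1\wedge[v]_k-q^{k-1}\sum_\beta[u\beta^{-p}]_1\wedge[\beta]_k-\sum_{i+j=k+1}q^{i-1}\sum_\alpha[\alpha]_i\wedge[v\alpha^{-q}]_j,
\]
apart from terms with a factor $\log p$ or $\log q$. Such terms occur only if $u^q=v^p$, which is impossible when $\gcd(r,pq)>1$. Apart from them, $\delta S$ is thus the image in $\bigwedge^2V$ of
\begin{equation}\label{deltaS}
\{f\}_{1,k}-q^k\{g'\}_{1,k}-p\sum_{i+j=k+1}q^{i-1}\{g\}_{i,j}.
\end{equation}

Let $R=rpq$ and $i+j=k+1$. Call a character $\psi$ modulo $R$ \emph{admissible in weight $i$} if $\psi(-1)=(-1)^{i-1}$ and its conductor divides $rp$ but not $r$. Then $\psi':=\omega\bar\psi$ is admissible in weight $j$. Define
\[
G_{i,j}(\psi):=\frac{(\rho_\psi\otimes\rho_{\psi'})\{g\}_{i,j}}{4L(i,\psi)L(j,\psi')}.
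\]
For a function $\phi$ of one variable with period $R$, let $\phi_\psi(n)$ be the average of $\bar\psi(s)\phi(sn)$ over the units $s$. By (M3), $\rho_\psi$ sends the corresponding element of $V_i$ to
\[
2\sum_{n\geq1}\frac{\phi_\psi(n)}{n^i}=2L(i,\psi)\sum_{d\mid R^\infty}\frac{\phi_\psi(d)}{d^i}.
\]
Here we used $\phi_\psi(dn)=\psi(n)\phi_\psi(d)$ for $n$ prime to $R$. The constant Fourier coefficient of $\phi$ causes no difficulty, because $\psi$ is non-principal.

We apply this in both variables. A subscript $\ell$ will denote the $\ell$-component of a character. We have $g=\prod_{\ell\mid R}g_\ell$, where $g_\ell$ is the function on $\Z_\ell^2$ formed in the same way from $\chi_{1,\ell}$ and $\chi_{2,\ell}$. For $\ell\nmid r$, these two components are the constant $1$ on $\Z_\ell$. The Chinese remainder theorem gives $G_{i,j}(\psi)=\prod_{\ell\mid R}Y_\ell$, where
\begin{equation}\label{local}
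Y_\ell=\sum_{h,h'\geq0}z_\ell^{\,h}z_\ell'^{\,h'}\iint\bar\psi_\ell(s)\bar\psi'_\ell(s')\,g_\ell(\ell^hs,\ell^{h'}s')\,ds\,ds' .
\end{equation}
The integrals are averages over $\Z_\ell^\times$, and
\[
z_\ell=\ell^{-i}\prod_{\ell'\neq\ell}\psi_{\ell'}(\ell),\qquad z'_\ell=\ell^{-j}\prod_{\ell'\neq\ell}\psi'_{\ell'}(\ell).
\]

Let $\Sigma$ be the set of primes which divide $r$ but not $pq$, and let $r_1$ be the part of $r$ prime to $\Sigma$. On $\mathcal{U}:=(\Z/pr_1\Z)^\times$, define $\nu(t):=\prod_{\ell\mid pr_1}g_\ell(t,1)$. This function is supported on $t\equiv q\pmod p$, hence on at most $r$ points. Its non-zero values have modulus $1$, and $\nu(p+q)=1$. Let $\hat\nu(\psi)$ be the average over $\mathcal{U}$ of $\nu\prod_{\ell\mid pr_1}\bar\psi_\ell$.

\begin{lemma}\label{euler}
For $\psi$ admissible in weight $i$,
\[
G_{i,j}(\psi)=\mathcal{N}\,\hat\nu(\psi)\prod_{\ell\in\Sigma}\frac{Q_\ell(\psi_\ell;z_\ell)}{1-z_\ell}.
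\]
Here $\mathcal{N}\neq0$ is unchanged when $(i,j,\psi)$ is replaced by $(j,i,\psi')$. Also, $Q_\ell(\psi_\ell;z)$ is a polynomial in $z$ of degree at most $\ord_\ell r$, which does not vanish at $z=1$ if $\psi_\ell$ is trivial.
\end{lemma}
\begin{proof}
We have $g_\ell(sl,sn)=\omega_\ell(s)g_\ell(l,n)$ for units $s$. So the product over $\ell\mid pr_1$ of the terms $h=h'=0$ of \eqref{local} is $\hat\nu(\psi)$. We consider the primes one at a time, and write $z,z'$ for $z_\ell,z'_\ell$.

If $\ell\mid r_1$, then $\ell$ divides exactly one of $p,q$. So $g_\ell$ is supported on pairs of units, and there are no other terms. If $\ell\mid q$ and $\ell\nmid r$, then $Y_\ell=(1-z)^{-1}(1-z')^{-1}$.

If $\ell^e\,\|\,p$ and $\ell\nmid r$, then $g_\ell$ is the indicator function of $l\equiv qn\pmod{\ell^e}$. Let $\psi_\ell$ have conductor $\ell^{e_0}$, and put $y=\ell zz'$. Then $Y_\ell$ is its term $h=h'=0$ multiplied by
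\[
\sum_{h=0}^{e-e_0}y^h\quad\text{if }e_0\geq1,\qquad\text{and by}\qquad\sum_{h=0}^{e-1}y^h+\frac{(1-1/\ell)\,y^e}{(1-z)(1-z')}\quad\text{if }e_0=0.
\]
Both expressions are symmetric in $z,z'$. The first is non-zero because $|y|\leq1/\ell$. In the second, the fraction has modulus at most $\ell^{-e}/(1-1/\ell)$, with equality only if $z=z'=1/\ell$, in which case all terms are positive. The sum is $1$ if $e=1$, and has modulus at least $(1-\ell^{-e})/(1+1/\ell)$ if $e\geq2$. In either case its modulus is at least $\ell^{-e}/(1-1/\ell)$. So the second expression is non-zero too.

If $\ell\in\Sigma$, only $h'=0$ contributes, and
\[
Y_\ell=\sum_{h\geq0}z^h\int\bar\psi_\ell(t)\,\chi_{1,\ell}\left(\frac{\ell^ht-q}{p}\right)dt .
\]
The integral is independent of $h$ for $h\geq\ord_\ell r$, and is then non-zero if $\psi_\ell$ is trivial.
\end{proof}

\subsection{A vanishing cobracket forces a reflection}

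We use the uncertainty principle \cite{donoho-stark}: a non-zero function $\phi$ on a finite abelian group $\mathcal{G}$ satisfies $|\operatorname{supp}\phi|\cdot|\operatorname{supp}\hat\phi|\geq|\mathcal{G}|$.

\begin{lemma}\label{key}
There is an effective constant $C_0(r)\geq2$ with the following property. Let $p>C_0(r)$ and $\kappa\geq0$, and suppose that
\begin{equation}\label{hyp}
G_{i,j}(\psi)=\kappa\,G_{j,i}(\psi')\qquad\text{for every $\psi$ admissible in weight }i.
\end{equation}
Then $\Sigma$ is empty and $\kappa=1$. Moreover, $q^2\equiv\eta\pmod p$ for some $\eta=\pm1$, and $g(t,1)=\eta^{i-1}g(1,\eta t)$ for all $t$ prime to $rp$.
\end{lemma}
\begin{proof}
Below, ``large'' means larger than an effective bound depending only on $r$. At most $\varphi(r)$ characters have conductor dividing $r$.

Suppose that $\Sigma$ is not empty. As $p>2$, the functions $\nu(t)$ and $\nu(-t)$ have disjoint supports. So there is a character $\psi_0$ of $\mathcal{U}$ with $\psi_0(-1)=(-1)^{i-1}$ and $\hat\nu(\psi_0)\neq0$. Take $\psi=\psi_0\theta$, where $\theta$ runs over the characters of $\mathcal{G}=(\Z/p\Z)^\times/\{\pm1\}$. Then
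\[
\hat\nu(\psi)=\bar\theta(q)\hat\nu(\psi_0),\qquad\hat\nu(\psi')=\theta(q)\hat\nu(\psi_0').
\]
For $\ell\in\Sigma$, the component $\psi_\ell$ is trivial and $\psi'_\ell=\omega_\ell$. With $T_\ell=\theta(\ell)$, we have $z_\ell=\gamma_\ell\ell^{-i}T_\ell$ and $z'_\ell=\gamma'_\ell\ell^{-j}T_\ell^{-1}$, where $\gamma_\ell,\gamma'_\ell$ are roots of unity independent of $\theta$. By Lemma \ref{euler}, for all but at most $\varphi(r)$ characters $\theta$, the relation \eqref{hyp} becomes
\begin{equation}\label{AB}
\bar\theta(q)\,\mathsf{A}(T)=\theta(q)\,\mathsf{B}(T),
\end{equation}
where
\[
\mathsf{A}=\hat\nu(\psi_0)\prod_{\ell\in\Sigma}Q_\ell(1;z_\ell)(1-z'_\ell),\qquad
\mathsf{B}=\kappa\hat\nu(\psi'_0)\prod_{\ell\in\Sigma}Q_\ell(\omega_\ell;z'_\ell)(1-z_\ell).
\]
These are Laurent polynomials in the $T_\ell$, and the exponents of $T_\ell$ are at most $\ord_\ell r$ in absolute value.

Substitute for $T_\ell$ the class of $\ell$ in $\mathcal{G}$. Then $q^{-1}\mathsf{A}-q\mathsf{B}$, with $q$ also read in $\mathcal{G}$, is an element of the group ring whose support has size bounded in terms of $r$. By \eqref{AB} and the uncertainty principle, it is zero for large $p$. For $p>2r^6$, the numbers $\prod_{\ell\in\Sigma}\ell^{n_\ell}$ with $|n_\ell|\leq3\ord_\ell r$ are distinct in $\mathcal{G}$. Comparing supports, we first find $q^2=\prod\ell^{n_\ell}$ in $\mathcal{G}$ with $|n_\ell|\leq2\ord_\ell r$. It then follows that $\mathsf{A}=\mathsf{B}\prod T_\ell^{n_\ell}$ as Laurent polynomials. But $1-z_\ell$ divides $\mathsf{B}$ and does not divide $\mathsf{A}$. This contradiction shows that $\Sigma$ is empty.

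Now $\mathcal{U}=(\Z/rp\Z)^\times$ and $\nu(t)=g(t,1)$. The function $\nu^*(t):=g(1,t)=\omega(t)\nu(1/t)$ has Fourier coefficient $\hat\nu(\psi')$ at $\psi$. By \eqref{hyp} and Lemma \ref{euler}, the function
\[
\nu(t)+(-1)^{i-1}\nu(-t)-\kappa\big\{\nu^*(t)+(-1)^{i-1}\nu^*(-t)\big\}
\]
has at most $\varphi(r)$ non-zero Fourier coefficients. Its support has at most $4r$ points, so it vanishes for large $p$. Its four terms are supported on the classes $q$, $-q$, $1/q$ and $-1/q$ modulo $p$. Evaluating at $t=p+q$ gives $\kappa=1$ and $q\equiv\eta/q\pmod p$ for a unique sign $\eta$. Evaluating at any $t\equiv q\pmod p$ gives the last assertion, and for other $t$ both of its sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{charthm}}]
Put $l=pm+qn$. The substitution $(m,n)\mapsto(p^*n-qm,\,pm+qn)$ is unimodular and sends $(l,n)$ to $(\eta n,l)$. So \eqref{reflexive} is equivalent to
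\begin{equation}\label{gsym}
g(\eta n,l)=g(l,n)\qquad(l,n\in\Z).
\end{equation}
It implies that $\Sigma$ is empty, since for $\ell\in\Sigma$ there are $m,n$ prime to $r$ with $\ell\mid pm+qn$. Hence \eqref{deltaS} gives $\delta S$ exactly in the cases (i)--(iii). We also note that, for $k=1$, passing to the triple $(\chi_2,\chi_1,1/x)$ changes the sign of $\delta S$, by \eqref{symmetries}.

In case (i), $g$ is symmetric and $q=1$, so the last sum in \eqref{deltaS} is a symmetric tensor. Moreover $g'(m,l)=f(-m,l)$, so the first two terms cancel by \eqref{relations}. Thus $\delta S=0$. Case (ii) follows from case (i).

In case (iii), \eqref{gsym} and $[\xi^{-1}]_1=[\xi]_1$ show that $\{g\}_{1,1}$ is symmetric, and the same holds for $\{g'\}_{1,1}$. So $\delta S$ is the image of $\{f\}_{1,1}=y_1\otimes y_2$, where $y_1,y_2\in V_1$ correspond to $\chi_1,\chi_2$. This image is zero if $\chi_1$ is odd or $\chi_1=\chi_2$. For use below, note that it is non-zero if $\chi_1,\chi_2$ are even and distinct. Indeed, $\rho_{\chi_1}\wedge\rho_{\chi_2}$ then sends it to $4L(1,\chi_1)L(1,\chi_2)$.

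Conversely, let $\delta S=0$ and $\max(p,q)>C(r):=C_0(r)^2+1$. For $k=1$ we may assume that $p>q$. For $k\geq2$, take a character $\psi$ which is admissible in weight $k$ for the triple $(\chi_2,\chi_1,1/x)$. Apply $\rho_{\psi'}$ in weight $1$ and $\rho_\psi$ in weight $k$ to \eqref{deltaS}. The conductor of $\psi$ does not divide $rp$, and $\rho_{\psi'}$ annihilates logarithms of rational numbers. So only $\{g'\}_{1,k}$ contributes, and that triple satisfies \eqref{hyp} with $i=k$ and $\kappa=0$. By Lemma \ref{key}, $q\leq C_0(r)$. Thus $p>C(r)$ in all cases.

Now let $\psi$ be admissible in weight $1$ for $(\chi_1,\chi_2,x)$. Apply $\rho_\psi$ in weight $1$ and $\rho_{\psi'}$ in weight $k$. For the same reasons, only the last sum in \eqref{deltaS} contributes, and we get
\[
G_{1,k}(\psi)=q^{k-1}G_{k,1}(\psi').
\]
By Lemma \ref{key}, $\Sigma$ is empty, $q^{k-1}=1$, $q^2\equiv\eta\pmod p$, and $g(t,1)=g(1,\eta t)$ for units $t$. If $q=1$, then $\eta=1$. Otherwise $k=1$ and $\omega$ is even. In both cases $g(t,1)=g(\eta,t)$.

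By homogeneity, \eqref{reflexive} now holds whenever $n$ is prime to $rp$ and $l$ is prime to $r$. Both of its sides depend only on $m,n$ modulo $r$. As $\Sigma$ is empty, both vanish unless $n$ and $l$ are prime to $r$. Hence the triple is reflexive.

If $q=1$, we are in case (i). If $q>1$, then $k=1$ and $q^2\geq p-1>C_0(r)^2$. The same argument then applies to $(\chi_2,\chi_1,1/x)$, so this triple is reflexive too. The computation of $\{f\}_{1,1}$ above shows that we are in case (iii).
\end{proof}

\subsection{Moduli prime to $6$}

\begin{proof}[Proof of Corollary \textup{\ref{coprime6}}]
Suppose \eqref{reflexive} holds, and let $\ell^e\,\|\,r$. We claim that
\begin{equation}\label{dichotomy}
\text{either}\quad\ell^e\mid p\ \text{ and }\ \ell^e\mid p^*,\qquad\text{or}\quad\ell^e\mid q\ \text{ and }\ \chi_{1,\ell}=\chi_{2,\ell}.
\end{equation}
The $\ell$-components satisfy \eqref{reflexive} up to a non-zero constant. So the substitution preserves the set $mn\not\equiv0\pmod\ell$, and its matrix is diagonal or antidiagonal modulo $\ell$. With $t=m/n$ in the first case and $t=n/m$ in the second, the identity takes the form
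\[
\chi_{1,\ell}(1+y_1/t)\,\chi_{2,\ell}(1+y_2t)=\text{const}\cdot\vartheta(t)\qquad(t\in\Z_\ell^\times).
\]
Here $(y_1,y_2,\vartheta)$ is $(-p^*/q,\,p/q,\,1)$ in the first case and $(-q/p^*,\,q/p,\,\bar\chi_{1,\ell}\chi_{2,\ell})$ in the second, and $y_1,y_2\in\ell\Z_\ell$.

Let $t$ run over the $(\ell-1)$-th roots of unity. The left-hand side has $\ell$-power order and $\vartheta(t)$ has order prime to $\ell$, so both are constant. Suppose $h:=\min(\ord_\ell y_1,\ord_\ell y_2)<e$, and raise the identity to the power $\ell^{e-1-h}$. As the characters are primitive, we find that $b_1/t+b_2t$ is constant on $\mathbb{F}_\ell^\times$ for some $(b_1,b_2)\neq(0,0)$. This is impossible for $\ell\geq5$. Hence $h\geq e$ and $\vartheta=1$, which proves \eqref{dichotomy}.

Case (i) of Theorem \ref{charthm} is therefore equivalent to $r\mid p$, $q=1$ and $\chi_1(-1)=1$, and case (ii) is symmetric.

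In case (iii), let $\eta,\eta'$ be the two signs. Applying \eqref{dichotomy} to both triples gives $\chi_1=\chi_2$. Write $\eta q^2+\eta'p^2-1=tpq$ with $t\in\Z$; note that $t\neq0$. Then $tq=\eta'p-\eta p^*$, and there is a similar formula for $tp$. So \eqref{dichotomy} gives $r\mid t$. The case $\eta=\eta'=-1$ does not occur, since it is classical that $pq\mid p^2+q^2+1$ forces the quotient to be $3$. By Lemma \ref{vieta}, $x\in\mathcal{C}_{|t|}$.

Finally, let $\chi_1=\chi_2=\chi$ and $x\in\mathcal{C}_t$ with $r\mid t$. By symmetry and Lemma \ref{vieta}, we may assume that $t\mid p$ and $q^2+\epsilon p^2-1=\pm tpq$. Then $q^2\equiv1\pmod{rp}$. So the first triple can be reflexive only with sign $1$, and \eqref{reflexive} reduces to $\chi(-1)=1$. For the second triple with sign $\epsilon$, it reduces to $\chi(\epsilon)=1$. Both triples are therefore reflexive exactly when $\chi$ is even.
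\end{proof}

\section{Concluding remarks}\label{concluding}

The results above leave the following questions open.

\vspace{0.2cm}\noindent
(1) At the limit points $n+\sqrt{n^2\pm1}$ of the set in Theorem \ref{Jthm}(iii), Stark's conjecture predicts that $J(x)$ always has a closed form \cite[Proposition 6]{raza}. Radchenko and Wheeler \cite{radchenko-wheeler} have proved the algebraicity of the rank one Stark invariants of real quadratic fields. The values of $J(x)$ involve totally even characters, for which the rank is two. Our method does not apply to them, since we have no motivic lift of these numbers.

\vspace{0.2cm}\noindent
(2) The finite exceptional set in Theorem \ref{charthm} can be non-empty. For example, $J_{r,\chi,\chi}(1,1)$ has a closed form by the two-term functional equation of \cite{dss}, and its cobracket vanishes by \eqref{symmetries}. Is this the only exception when $\gcd(r,6)=1$?

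\vspace{0.2cm}\noindent
(3) Which Mordell-Tornheim sums in three or more variables are polynomials in values of the Riemann zeta function? For double sums, the single coefficient \eqref{derivative} was enough to decide every weight. It would be interesting to know whether a bounded number of coefficients suffices in each depth.

\end{document}
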